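\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Countably many extremal traces]{Completeness of the
isomorphism problem for C*-algebras with countably many
extremal traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isomorphism problem for all separable
C*-algebras is Borel reducible to the one for simple AI algebras
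whose extremal traces form a countable discrete set. This follows
from the fact that affine homeomorphism of Choquet simplices with
countable discrete extreme boundary is a complete orbit
equivalence relation. So is the isometry of preduals of $\ell_1$.
The proof rests on a normal form: every orbit equivalence relation
reduces to an action of a closed subgroup of $S_\infty$ on the
continuous functions on a countable locally compact space, taken
modulo the functions vanishing at infinity. We also show that the
Elliott invariant realizes an intermediate degree: the simplices of
height at most two lie strictly between countable graphs and the
complete orbit equivalence relation.
\end{abstract}

\maketitle

\section{Introduction}

A classification problem is as hard as possible within a class of
problems if every other member of the class can be translated into
it. In analysis, the translations are usually required to be Borel.
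Given equivalence relations $E$ and $F$ on standard Borel spaces, a
\textit{Borel reduction} of $E$ to $F$ is a Borel map $f$ such that
$x\mathrel{E}y\Leftrightarrow f(x)\mathrel{F}f(y)$. An \textit{orbit
equivalence relation} is one induced by a Borel action of a Polish
group. Suppose that $F$ reduces to such a relation. We say that $F$
is \textit{complete} on a class of objects if every orbit
equivalence relation has a Borel reduction to $F$ with values in
that class. Much lower in the hierarchy are the relations
\textit{classifiable by countable structures}, that is, reducible to
the isomorphism of countable graphs. See \cite{gao,hjorth} for
background.

Isometry of Polish metric spaces is complete by a theorem of
Clemens and Gao--Kechris (see \cite{gao.kechris}), and Melleray
\cite{melleray} deduced the same for linear isometry of separable
Banach spaces. Isomorphism of separable C*-algebras reduces to an
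orbit equivalence relation \cite{efprtt}, and Sabok \cite{sabok}
proved that it is complete, already on the simple AI algebras. His
proof goes through the simplex of traces. Building on Thomsen
\cite{thomsen}, Farah, Toms and T\"ornquist \cite[Section 5]{ftt}
had assigned to each metrizable Choquet simplex $K$, in a Borel
way, a simple unital AI algebra $A_K$ with ordered $K_0$-group $\Q$
and tracial simplex $K$. By Elliott's classification
\cite{elliott}, the map $K\mapsto A_K$ reduces affine homeomorphism
to isomorphism. Sabok showed that affine homeomorphism is complete.
Zielinski \cite{zielinski} then proved completeness for
homeomorphism of compact metrizable spaces, that is, for Bauer
simplices, and this was later narrowed to classes of continua
\cite{chang.gao,krupski.vejnar}.

These theorems leave open how much tracial data it takes to make
the Elliott invariant complete. In all of them, the object to be
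classified is placed inside an uncountable extreme boundary. At the
other end, if there are finitely many extremal traces, then the
Elliott invariant, which is Borel computable \cite{ftt2}, amounts to
a countable structure. Simplices with countably many extreme points
look much closer to this second case. Every affine homeomorphism
between them is given by a bijection of countable sets, and those
with compact boundary are classified by countable ordinals (see
\cite{cdkr} for a recent study of the latter). We show that they are
nevertheless as complicated as possible, even if the boundary has
no topological structure at all.

\begin{theorem}\label{main0}
Isomorphism is complete on the simple, separable, unital AI algebras
with $K_0=\Q$ whose extremal tracial states form a countable
discrete space.
\end{theorem}

By the remark on finitely many traces, the number of traces here is
the least possible. In view of the map $K\mapsto A_K$, Theorem
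\ref{main0} is a consequence of the following.

\begin{theorem}\label{main}
Affine homeomorphism is complete on the metrizable Choquet simplices
whose extreme boundary is countable and discrete.
\end{theorem}

Lazar and Lindenstrauss \cite[p.~184]{lazar.lindenstrauss} raised
the problem of deciding when two of their representing matrices give
the same $L_1$-predual. Sabok's theorem determines the complexity of
this problem. It turns out that nothing is gained by assuming that
the dual is separable.

\begin{corollary}\label{preduals}
Linear isometry is complete on the Banach spaces whose dual is
isometric to $\ell_1$, and even on those among them which are
isomorphic to $C(\omega^\omega+1)$.
\end{corollary}

The main step is a normal form for arbitrary orbit equivalence
relations. A \textit{countable system} is a pair $(L,\Gamma)$, where
$L$ is a countable locally compact Hausdorff space and $\Gamma$ is a
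group of homeomorphisms of $L$ which is closed in $\Sym(L)$. Here
$\Sym(L)$ carries its usual topology, which ignores the topology of
$L$. For continuous $t,t':L\to[0,1]$ put
$$t\mathrel{E(L,\Gamma)}t'\quad\Longleftrightarrow\quad
t'\circ\gamma-t\in C_0(L)\ \text{ for some }\gamma\in\Gamma.$$
If we asked for $t'\circ\gamma=t$, this would be the isomorphism
relation of a class of countable structures.

\begin{theorem}\label{normal}
There is a countable system $(L,\Gamma)$ such that every orbit
equivalence relation is Borel reducible to $E(L,\Gamma)$. The space
$L$ is a disjoint union of compact open sets of finite, but
unbounded, Cantor--Bendixson ranks.
\end{theorem}

Our last result shows that the passage from countable structures to
completeness is not a single jump. For a set $S$ of extreme points
of a simplex with countable extreme boundary $\Omega$, let $S'$
consist of the extreme points that occur with positive weight in
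some accumulation point of $S$. The \textit{height} of the simplex
is the number of times this derivative must be applied to $\Omega$
to reach a finite set. The simplices we use for Theorem \ref{main}
have height $\omega$.

\begin{theorem}\label{two}
On the simplices with countable extreme boundary and height at most
two, affine homeomorphism is strictly more complex than the
isomorphism of countable graphs, but it is not complete.
\end{theorem}

The same then holds for the corresponding algebras $A_K$. We do not
determine what happens at the finite heights above two.

Several earlier ideas enter the proofs. Recording information by
isolated extreme points that accumulate at prescribed convex
combinations is Sabok's device \cite{sabok}. Our comparison of
quotient maps from $\ell_1$ is in the spirit of Lindenstrauss and
Rosenthal \cite{lindenstrauss.rosenthal}, and the way we encode its
outcome is modelled on Elliott's approximate intertwining. We use
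the standard cocycle of a group acting on a tree \cite[Section
2.3]{bhv}. The proof of Theorem \ref{two} adds a $\Delta$-system
argument to Hjorth's category methods \cite{hjorth,hjorth.banach}.
Finally, it was known that a group of permutations of a countable
set, with a finer Polish topology, can induce a complete relation
\cite{ding,dlp}. We do not use those groups.

\bigskip

Section \ref{sec:convex} collects the constructions of simplices
that we need. In Section \ref{sec:banach} we express isometry of
Banach spaces in terms of a sequence of countable graphs, and in
Section \ref{sec:trees} we replace the graphs by countable compact
spaces and prove Theorem \ref{normal}. Theorem \ref{main} and
Corollary \ref{preduals} are proved in Section \ref{sec:coding}, and
Theorem \ref{two} in Section \ref{sec:two}. We end with some
questions in Section \ref{sec:questions}.

\section{Simplices with countable extreme boundary}\label{sec:convex}

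Our references for Choquet theory are \cite{alfsen,phelps}. All
simplices are metrizable and all Banach spaces are real. Simplices
form a Borel set of compact convex subsets of the Hilbert cube
\cite[Section 4]{ftt}. We write $A(K)$ for the space of continuous
affine functions on $K$.

Let $K$ be a simplex with countable extreme boundary $\Omega$. The
barycenter map identifies $K$ with the set
$\Prob(\Omega)\subseteq\ell_1(\Omega)$ of probability vectors, so we
may speak of the support and the atoms of a point of $K$. We view
$A(K)$ as a subspace of $\ell_\infty(\Omega)$. Its dual is
isometrically $\ell_1(\Omega)$. The affine homeomorphisms from $K$
to another such simplex $K_1$ are given by the bijections $\alpha$
of the boundaries for which
$f\in A(K_1)\Leftrightarrow f\circ\alpha\in A(K)$.

Conversely, let $A\subseteq\ell_\infty(\Omega)$ be a closed
separable subspace containing the constants, and suppose that each
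state of $A$ is given by exactly one element of $\Prob(\Omega)$.
Then the state space of $A$ is a simplex $K$ with extreme boundary
$\Omega$, and $A(K)=A$.

\begin{lemma}\label{attach}
Let $K$ be a simplex with countable extreme boundary $\Omega$, let
$Y$ be a countable locally compact Hausdorff space, and let
$\varphi:Y\to K$ be continuous. There is a simplex $K\cup_\varphi Y$
with extreme boundary $\Omega\sqcup Y$ whose continuous affine
functions are the pairs
$$(a,\ a\circ\varphi+g),\qquad a\in A(K),\ g\in C_0(Y).$$
It contains $K$ as a closed face and $Y$ as a topological subspace.
If $y_k\to\infty$ in $Y$, then the sequences $(y_k)$ and
$(\varphi(y_k))$ have the same cluster points.
\end{lemma}
\begin{proof}
The space $Y$ is second countable and is an increasing union of
compact open sets $Y_n$. The pairs above form a closed separable
space $A$ containing the constants. Let $s$ be a state of $A$. On
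$C_0(Y)$ it is given by a unique positive $\mu\in\ell_1(Y)$, and
$s-\mu$ factors through $A(K)$. If $a\geq0$ and
$f=(a,a\circ\varphi)$, then $s(f)\geq s(f1_{Y_n})=\mu(f1_{Y_n})$ for
all $n$, so $s(f)\geq\mu(f)$. Hence $s-\mu$ is given by a unique
positive element of $\ell_1(\Omega)$. This proves the first
assertion, and the others can be read off from $A$.
\end{proof}

Write $\acc(K)$ for the set of limits of injective sequences of
extreme points of $K$. Thus $\Omega'$ is the union of the supports
of the points of $\acc(K)$. Let $\Omega^{(0)}=\Omega$ and
$\Omega^{(\xi+1)}=(\Omega^{(\xi)})'$, and take intersections at
limit ordinals. The height of $K$ is the least $\xi$ for which
$\Omega^{(\xi)}$ is finite.

The next construction makes the boundary discrete.

\begin{lemma}\label{double}
Let $K$ be a simplex with countable extreme boundary $\Omega$. There
is a simplex $\widehat K$ with discrete extreme boundary
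$\Omega\times\{-1,1\}$ whose continuous affine functions are
$$(x,i)\mapsto a(x)+i\,g(x),\qquad a\in A(K),\ g\in c_0(\Omega).$$
The map $j(\mu)=\mu\otimes\frac12(\delta_{-1}+\delta_1)$ is an
affine homeomorphic embedding of $K$ into $\widehat K$, and
$\acc(\widehat K)=j(\acc(K))$. The derived sets of $\widehat K$ are
$\Omega^{(\xi)}\times\{-1,1\}$.
\end{lemma}
\begin{proof}
These functions form a closed separable space which contains the
constants and separates the points of
$\ell_1(\Omega\times\{-1,1\})$. In its state space, an injective
sequence $(x_k,i_k)$ has the same cluster points as $(j(x_k))$. No
point $j(\mu)$ is extreme, as it is the midpoint of
$\mu\otimes\delta_{-1}$ and $\mu\otimes\delta_1$. By Milman's
theorem, all extreme states are therefore evaluations, and by
Choquet's theorem every state is given by a probability vector. All
the assertions follow.
\end{proof}

Lemma \ref{attach} has the following converse.

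\begin{lemma}\label{structure}
Let $K$ be a simplex with countable extreme boundary $\Omega$, and
let $S$ be nonempty with $\Omega'\subseteq S\subseteq\Omega$. Then
$F=\Prob(S)$ is a closed face and $K=F\cup_\varphi Y$ for some
$\varphi$, where $Y=\Omega\setminus S$ is discrete.
\end{lemma}
\begin{proof}
The closure of $S$ is contained in $\Prob(S)$. Hence so is the
barycenter of any probability measure on this closure, and $F$ is
the closed convex hull of $S$. For $y\in Y$ let $\varphi(y)$ be a
point of $F$ nearest to $y$ in a fixed metric $d$. Since
$\acc(K)\subseteq F$, we have $d(y,\varphi(y))\to0$ as $y\to\infty$.
So $A(K)\subseteq A(F\cup_\varphi Y)$. The identity is thus a
continuous bijection from $F\cup_\varphi Y$ to $K$, and hence a
homeomorphism.
\end{proof}

We will use several times a matching lemma that goes back to von
Neumann \cite{vonneumann}.

\begin{lemma}\label{match}
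Suppose that two sequences $(p_i)$, $(p'_i)$ in a metric space have
the same nonempty set $C$ of cluster points, and that $d(p_i,C)$ and
$d(p'_i,C)$ tend to $0$. Then $d(p_i,p'_{\pi i})\to0$ for some
$\pi\in S_\infty$. If all terms lie in $C$, then these distances can
also be kept below any given $\varepsilon>0$.
\end{lemma}
\begin{proof}
Build $\pi$ back and forth. At an even stage $k$, match the least
unused $i$ with an unused $i'$ such that
$d(p_i,p'_{i'})<d(p_i,C)+\varepsilon2^{-k}$. At odd stages exchange
the roles of the sequences.
\end{proof}

\section{Isometry of Banach spaces and products of
graphs}\label{sec:banach}

Two quotient maps from $\ell_1$ onto the same space, given by dense
sequences in its ball, differ by a compact perturbation of a
permutation. We describe such an operator by a rapidly convergent
sequence of rational approximations, and we measure the differences
between consecutive approximations in countable graphs. The
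operators are not isometries, so in order to make them act by graph
automorphisms we include a norm in each vertex.

Let $V\subseteq\ell_1$ be the rational span of the unit vectors
$e_i$. Let $G=\bigcup_k\mathrm{GL}_k(\Q)$, where $\mathrm{GL}_k(\Q)$
acts on the first $k$ coordinates of $\ell_1$. Let $\mathcal N$ be
the countable set of norms $v\mapsto\|av\|_1$ on $V$, for $a\in G$.
We identify $\pi\in S_\infty$ with the isometry
$e_i\mapsto e_{\pi i}$, which normalizes $G$ and preserves
$\mathcal N$.

Let $\Gamma_0$ be the group of all sequences
$\gamma=(\gamma_n)_{n\geq0}$ of linear automorphisms of $V$ such
that
$$\gamma_nG\gamma_{n-1}^{-1}=G\quad(n\geq1),\qquad
\{\nu\circ\gamma_n^{-1}:\nu\in\mathcal N\}=\mathcal N\quad(n\geq0).$$
By the second condition, each $\gamma_n$ extends to an automorphism
of $\ell_1$. For any $\pi\in S_\infty$, every sequence of elements
of the coset $G\pi$ belongs to $\Gamma_0$.

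Note that $\Gamma_0$ is the automorphism group of a countable
structure $M$. Its sorts are copies $V_n$ of the vector space $V$,
copies $G_n$ of the set $G$ and copies $\mathcal N_n$ of the set
$\mathcal N$. It has the evaluation maps $G_n\times V_{n-1}\to V_n$
and the predicates $\nu(v)=r$ on $\mathcal N_n\times V_n$, for
$r\in\Q$. So $\Gamma_0$ is a closed subgroup of $\Sym(M)$.

\begin{definition}
Let $Z_0$ be the complete graph on $V$. For $n\geq1$ let $Z_n$ be
the graph on $G\times\mathcal N$ in which distinct vertices
$(a,\nu)$ and $(a',\nu')$ are adjacent if
$$\tfrac12\nu\leq\nu'\leq2\nu,\qquad
\|a'a^{-1}-1\|_\nu\leq16^{-n},\qquad
\|a(a')^{-1}-1\|_{\nu'}\leq16^{-n}.$$
Here $\|\cdot\|_\nu$ is the operator norm associated with $\nu$.
\end{definition}

The group $\Gamma_0$ acts on each of these graphs by automorphisms:
$$\gamma\cdot v=\gamma_0v\ \text{ on }Z_0,\qquad
\gamma\cdot(a,\nu)=(\gamma_na\gamma_{n-1}^{-1},\,
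\nu\circ\gamma_n^{-1})\ \text{ on }Z_n.$$
Put $m_n=\max(n,1)$ and $\rho_n=\min(1,d_n/m_n)$, where $d_n$ is the
(possibly infinite) graph distance in $Z_n$. Let $o_0=0$ and
$o_n=(1,\|\cdot\|_1)$ for $n\geq1$, and define
$$P=\Big\{z\in\prod_nZ_n:\rho_n(z_n,o_n)\to0\Big\},\qquad
\rho(z,z')=\sup_n\rho_n(z_n,z'_n).$$
The set $P_0$ of sequences that are eventually equal to $o$ is
countable and dense in $P$. The elements $\gamma\in\Gamma_0$ with
$\gamma\cdot o\in P$ form a subgroup $\Gamma_P$, which acts on $P$
by isometries.

\begin{lemma}\label{estimate}
If $n\geq1$ and $\rho_n((a,\nu),o_n)<1$, then $\|a-1\|\leq2^{-n}$.
\end{lemma}
\begin{proof}
Take a path of length less than $n$ from $o_n$ to $(a,\nu)$. All
norms on it are within a factor $2^n$ of $\|\cdot\|_1$. So each edge
multiplies the first coordinate by an operator at distance at most
$4^n16^{-n}$ from $1$. Thus
$\|a-1\|\leq(1+4^{-n})^n-1\leq2n4^{-n}\leq2^{-n}$.
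\end{proof}

Consequently, for $z=(v,(a_1,\nu_1),(a_2,\nu_2),\ldots)\in P$ the
products $a_n\cdots a_1$ converge in norm to an invertible operator.
Put
$$\Theta(z)=\lim_na_n\cdots a_1v\in\ell_1.$$

\begin{lemma}\label{theta}
\begin{itemize}
\item[(i)] The map $\Theta:P\to\ell_1$ is continuous and has dense
range.
\item[(ii)] If $\gamma\in\Gamma_P$, then $(\gamma_n)$ converges in
norm to an automorphism $T_\gamma$ of $\ell_1$, and
$\Theta(\gamma\cdot z)=T_\gamma\Theta(z)$ for $z\in P$.
\item[(iii)] If $\pi\in S_\infty$ and $R$ is an operator on $\ell_1$
with $\|R\|<\frac12$ and $\|Re_i\|\to0$, then $\pi+R=T_\gamma$ for
some $\gamma\in\Gamma_P$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The range contains $V$. Fix $z$, and let $N\geq2$ be so large
that $\rho_n(z_n,o_n)\leq\frac12$ for $n>N$. If $\rho(z,z')<1/N$,
then $z'_n=z_n$ for $n\leq N$, and Lemma \ref{estimate} applies to
both $z_n$ and $z'_n$ for $n>N$. So both $\Theta(z)$ and
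$\Theta(z')$ are within $(\exp(2^{-N})-1)\|v_N\|$ of
$v_N=a_N\cdots a_1v$. This bound tends to $0$ as $N\to\infty$.

(ii) The operators occurring in $\gamma\cdot o$ are
$\gamma_n\gamma_{n-1}^{-1}$. Their partial products are
$\gamma_n\gamma_0^{-1}$, which gives the convergence. The $n$-th
approximation to $\Theta(\gamma\cdot z)$ telescopes to
$\gamma_na_n\cdots a_1v$.

(iii) Choose rational matrices $R_n$ with finitely many nonzero
entries such that $\|R_n\|\leq\frac12$ and $\|R_n-R\|\leq100^{-n}$.
Then $\gamma_n=\pi+R_n$ lies in $G\pi$, so $\gamma\in\Gamma_0$. We
have $\|\gamma_n^{\pm1}\|\leq2$. Hence for large $n$ any two
consecutive terms of
$$o_n,\qquad(\gamma_n\gamma_{n-1}^{-1},\|\cdot\|_1),\qquad
\gamma\cdot o_n$$
are equal or adjacent. So $\rho_n(\gamma\cdot o_n,o_n)\leq2/n$ for
large $n$, and $\gamma\in\Gamma_P$.
\end{proof}

\begin{proposition}\label{graphs}
There is a Borel assignment of a sequence $(z^i(B))_{i\in\N}$ in
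$P_0$ to each separable Banach space $B$ with the following
property. The spaces $B$ and $B'$ are linearly isometric if and only
if there are $\gamma\in\Gamma_0$ and $\sigma\in S_\infty$ such that
\begin{equation}\label{null}
\Big(\rho_n\big(\gamma\cdot z^i_n(B),\,z^{\sigma i}_n(B')\big)
\Big)_{i,n}\in c_0(\N\times\N).
\end{equation}
\end{proposition}
\begin{proof}
Choose in a Borel way a dense sequence $(b_i)$ in the open unit ball
of $B$, with each term repeated infinitely often. The operator
$q_B:\ell_1\to B$ with $q_Be_i=b_i$ maps the open unit ball onto the
open unit ball. Let
$$U_B=\{v\in\ell_1:\|q_Bv\|<1\},$$
and let $C_B$ be the closure in $P$ of the open set
$\Theta^{-1}(U_B)$. By Lemma \ref{theta}(i), the closure of
$\Theta(C_B)$ is $\{v:\|q_Bv\|\leq1\}$.

We claim that $B$ and $B'$ are isometric if and only if
$\gamma\cdot C_B=C_{B'}$ for some $\gamma\in\Gamma_P$. If there is
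such a $\gamma$, then $T_\gamma$ maps $\{v:\|q_Bv\|\leq1\}$ onto
$\{v:\|q_{B'}v\|\leq1\}$. Hence $\|q_{B'}T_\gamma v\|=\|q_Bv\|$ for
all $v$, and $T_\gamma$ induces an isometry of $B$ onto $B'$.
Conversely, identify $B$ with $B'$ by an isometry. By Lemma
\ref{match} there is $\pi$ such that the numbers
$\varepsilon_i=\|b_i-b'_{\pi i}\|$ are less than $\frac18$ and tend
to $0$. Choose $r_i\in\ell_1$ with $q_{B'}r_i=b_i-b'_{\pi i}$ and
$\|r_i\|\leq2\varepsilon_i$, and let $Re_i=r_i$. Then
$q_{B'}(\pi+R)=q_B$. Lemma \ref{theta}(iii) gives
$\gamma\in\Gamma_P$ with $T_\gamma U_B=U_{B'}$, and so
$\gamma\cdot C_B=C_{B'}$.

Fix an enumeration of $P_0$ with infinite repetitions, and obtain
$(z^i(B))$ from it by replacing each term outside $\Theta^{-1}(U_B)$
with $o$. This sequence depends on $B$ in a Borel way, lies in
$C_B$, and has $C_B$ as its set of cluster points.

If $\gamma\in\Gamma_P$ and $\gamma\cdot C_B=C_{B'}$, then Lemma
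\ref{match} gives $\sigma$ with
\begin{equation}\label{rows}
\rho\big(\gamma\cdot z^i(B),z^{\sigma i}(B')\big)\to0.
\end{equation}
For each fixed $i$, the row in (\ref{null}) tends to $0$ because
both points lie in $P$. So (\ref{null}) holds. Conversely, assume
(\ref{null}). The row $i=0$ shows that $\gamma\cdot z^0(B)\in P$,
and hence $\gamma\in\Gamma_P$. Then (\ref{rows}) holds, and
comparing cluster points we get $\gamma\cdot C_B=C_{B'}$.
\end{proof}

\section{Trees and countable compact spaces}\label{sec:trees}

We now express graph distances as uniform distances between
functions on countable compact spaces. This can be done
equivariantly for trees, and we reach trees by passing to universal
covers.

\begin{lemma}\label{tree}
Let $T$ be a countably infinite tree and let $m\geq1$. There are a
countable compact space $L(T,m)$, of finite Cantor--Bendixson rank
at least $m$, an action of $\mathrm{Aut}(T)$ on $L(T,m)$ by
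homeomorphisms and with open stabilizers, and continuous functions
$t_x:L(T,m)\to[0,1]$ for $x\in T$, such that
$$t_{gx}\circ g=t_x,\qquad
\|t_x-t_y\|_\infty=\min(1,d_T(x,y)/m)$$
for all $x,y\in T$ and $g\in\mathrm{Aut}(T)$.
\end{lemma}
\begin{proof}
Let $D$ be the set of directed edges. Put $\chi_x(e)=1$ if $e$
points towards $x$ and $\chi_x(e)=0$ otherwise. The function
$\chi_x-\chi_y$ equals $1$ on exactly $d_T(x,y)$ directed edges,
equals $-1$ on their reverses, and vanishes elsewhere.

Let $\overline D=D\sqcup\{0,1\}$ be the disjoint union of the
one-point compactifications $\chi_x^{-1}(i)\cup\{i\}$ of the
discrete sets $\chi_x^{-1}(i)$, for $i=0,1$. Its topology does not
depend on $x$. So $\mathrm{Aut}(T)$ acts on $\overline D$ by
homeomorphisms fixing $0$ and $1$, and each $\chi_x$ extends
continuously by $\chi_x(i)=i$.

Let $L(T,m)$ consist of the tuples in $\overline D^{\,m}$ in which
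no element of $D$ occurs twice. This set is closed, since the points
of $D$ are isolated. Its $k$-th Cantor--Bendixson derivative
consists of the tuples with at most $m-k$ entries in $D$. Put
$$t_x(e_1,\ldots,e_m)=\frac1m\sum_{l\leq m}\chi_x(e_l).$$
Since the entries from $D$ are distinct,
$|t_x-t_y|\leq\min(1,d_T(x,y)/m)$. Equality is attained at a tuple
which lists $\min(m,d_T(x,y))$ edges where $\chi_x-\chi_y=1$ and is
filled up with $0$'s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Add a new vertex to $Z_n$ and join it to every old vertex by a new
path of length $m_n$. The resulting graph $Z_n^+$ is connected,
$\Gamma_0$ acts on it, and $\rho_n$ is unchanged on the old
vertices. Let $T_n$ be the universal covering tree of $Z_n^+$, and
fix a lift $\tilde z\in T_n$ of each vertex $z$. Every
$\gamma\in\Gamma_0$ lifts to an automorphism of $T_n$. Since paths
lift and the deck group is transitive on each fibre,
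\begin{equation}\label{lift}
d_{Z_n^+}(\gamma\cdot z,z')=
\min\{d_{T_n}(g\tilde z,\tilde z'):g\text{ is a lift of }\gamma\}.
\end{equation}

Let $\widetilde M=M\sqcup\bigsqcup_{i,n}\{i\}\times T_n$, with the
discrete topology, and let
$$L=\widetilde M\sqcup\bigsqcup_{i,n}\{i\}\times L(T_n,m_n).$$
Consider all triples $(\gamma,\sigma,(g_{i,n}))$, where
$\gamma\in\Gamma_0$, $\sigma\in S_\infty$ and each $g_{i,n}$ is a
lift of $\gamma$ to $T_n$. Such a triple acts as $\gamma$ on $M$,
and as $(i,x)\mapsto(\sigma i,g_{i,n}x)$ on $\{i\}\times T_n$ and on
$\{i\}\times L(T_n,m_n)$. These maps form a group $\Gamma$ of
homeomorphisms of $L$. Its restriction to $\widetilde M$ is closed
in $\Sym(\widetilde M)$, and the image of any point of $L$ is
determined by the images of finitely many points of $\widetilde M$.
So $(L,\Gamma)$ is a countable system.

For a separable Banach space $B$, let $t_B$ vanish on
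$\widetilde M$, and on $\{i\}\times L(T_n,m_n)$ let it be the
function $t_x$, where $x$ is the chosen lift of $z^i_n(B)$. The map
$B\mapsto t_B$ is Borel. Fix $B$, $B'$, $\gamma$ and $\sigma$, and
let $g\in\Gamma$ be given by a triple $(\gamma,\sigma,(g_{i,n}))$.
By Lemma \ref{tree} and (\ref{lift}), the norm of
$t_{B'}\circ g-t_B$ on the piece $\{i\}\times L(T_n,m_n)$ is at
least
$$\rho_n\big(\gamma\cdot z^i_n(B),z_n^{\sigma i}(B')\big),$$
with equality for a suitable $g_{i,n}$. The lifts $g_{i,n}$ can be
chosen independently of each other. Moreover, $t_{B'}\circ g-t_B$
belongs to $C_0(L)$ exactly when its norms on the pieces form an
element of $c_0(\N\times\N)$. By Proposition \ref{graphs}, the map
$B\mapsto t_B$ thus reduces linear isometry to $E(L,\Gamma)$. Linear
isometry of separable Banach spaces is complete \cite{melleray}, and
the theorem follows.
\end{proof}

\section{Coding a countable system into a simplex}\label{sec:coding}

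\begin{proposition}\label{coding}
For every countable system $(L,\Gamma)$ there is a Borel reduction
$t\mapsto\Phi(t)$ of $E(L,\Gamma)$ to the affine homeomorphism of
simplices with countable discrete extreme boundary. The space
$A(\Phi(t))$ is isomorphic to $C_0(L)\oplus c_0$. If $L$ is
discrete, then $\Phi(t)$ has height two.
\end{proposition}

We first describe $\Phi$. Add to $L$ a discrete copy of $\N$, fixed
pointwise by $\Gamma$, and extend every $t$ to it by one fixed dense
sequence in $[0,1]$. This does not change which functions are
equivalent. We keep the notation $L$ and $t$.

Take three new points $p_0$, $p_1$, $*$, and let $\Gamma$ fix them.
Put $N=L\cup\{p_0,p_1\}$, and let $W$ be the discrete set of
nonempty finite tuples of elements of $N$. Let $\Delta$ be the
triangle with vertices $p_0,p_1,*$, and define
$$F_t=\Delta\cup_{\varphi_t}(L\sqcup W),$$
where $\varphi_t(x)=(1-t(x))p_0+t(x)p_1$ for $x\in L$ and
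$\varphi_t(w)=*$ for $w\in W$. This simplex records $t$ modulo
$C_0(L)$.

Next we record $\Gamma$. Fix a sequence in $(\frac23,\frac34)$ that
decreases strictly to $\frac23$. For $w=(x_1,\ldots,x_k)\in W$ and
$l\leq k$, choose a term $\lambda(w,l)$ of this sequence so that
$$\lambda(w,l)=\lambda(w',l')\quad\Longleftrightarrow\quad
l=l'\text{ and }w'\in\Gamma w.$$
Put
$$\mu(w,l)=\lambda(w,l)\,w+(1-\lambda(w,l))\,x_l\in F_t.$$
Let $Y$ be the discrete set of triples $(w,l,n)$ with $n\in\N$, and
let $\psi(w,l,n)=\mu(w,l)$. Finally, put
$$K_t=F_t\cup_\psi Y,\qquad\Phi(t)=\widehat{K_t}.$$

The extreme boundary of $\Phi(t)$ is a fixed countable set. Lemmas
\ref{attach} and \ref{double} provide a sequence of functions on it
which spans a dense subspace of $A(\Phi(t))$ and whose values are
Borel functions of $t$. These functions realize $\Phi(t)$ as the
closed convex hull of a sequence in the Hilbert cube that depends on
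$t$ in a Borel way. So $\Phi$ is Borel. The same lemmas give the
isomorphism type of $A(\Phi(t))$.

By Lemma \ref{attach}, the set $\acc(K_t)$ consists of
\begin{itemize}
\item[(a)] the nonisolated points of $L$, and the point $*$,
\item[(b)] the whole segment $[p_0,p_1]$,
\item[(c)] all the points $\mu(w,l)$,
\item[(d)] a nonempty set of points $\lambda{*}+(1-\lambda)y$, where
$y\in L\cup[p_0,p_1]$ and $\lambda$ belongs to a fixed countable
subset of $[\frac23,\frac34]$.
\end{itemize}
The points in (d) are the limits of the points $\mu(w,l)$ as
$w\to\infty$. Hence the first derived set of $K_t$ is the extreme
boundary $\Omega_1=N\cup W\cup\{*\}$ of $F_t$. For $k\geq1$, the
$(k+1)$-st derived set differs from the $k$-th Cantor--Bendixson
derivative of $L$ by a subset of $\{p_0,p_1,*\}$. So the height is
two if $L$ is discrete, and it is $\omega$ for the system of Theorem
\ref{normal}.

\begin{claim}\label{recognition}
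Suppose that $\alpha:F_t\to F_{t'}$ is an affine homeomorphism which
maps $\acc(K_t)$ onto $\acc(K_{t'})$. Then
$t\mathrel{E(L,\Gamma)}t'$.
\end{claim}
\begin{proof}
The map $\alpha$ is given by a permutation of $\Omega_1$. The set
$\{p_0,p_1\}$ is the only two-element set that is the support of
uncountably many accumulation points, so $\alpha$ preserves it. The
accumulation points which are not extreme and lie outside
$[p_0,p_1]$ are those in (c) and (d). Their atoms of mass greater
than $\frac12$ form the set $W\cup\{*\}$. So $\alpha$ preserves this
set, and it fixes $*$, its only nonisolated point. Thus $\alpha$
preserves $W$ and $N$.

Let $w=(x_1,\ldots,x_k)\in W$. The accumulation points whose support
contains $w$ are exactly the points $\mu(w,l)$. Therefore
$\alpha(\mu(w,l))=\mu(\alpha(w),l')$ for some $l'$, and
$\lambda(w,l)=\lambda(\alpha(w),l')$. It follows that $l'=l$ and
$$(\alpha(x_1),\ldots,\alpha(x_k))=\alpha(w)\in\Gamma w.$$
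Since $\Gamma$ is closed, $\alpha$ agrees on $N$ with some
$\gamma\in\Gamma$. In particular it fixes $p_0$ and $p_1$.

Let $f$ be equal to $t'$ on $L$, to $1$ at $p_1$ and to $0$ on the
rest of $\Omega_1$. Then $f\in A(F_{t'})$, so
$f\circ\alpha\in A(F_t)$. This means that
$t'\circ\gamma-t\in C_0(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coding}]
It remains to see that $\Phi$ is a reduction. Suppose that
$t'\circ\gamma-t\in C_0(L)$. The element $\gamma$ permutes
$\Omega_1$ and $Y$. As it is a homeomorphism of $L$, composition
with $\gamma$ maps $A(F_{t'})$ onto $A(F_t)$. Since
$\psi\circ\gamma=\gamma\circ\psi$, it also maps $A(K_{t'})$ onto
$A(K_t)$. So $K_t$ and $K_{t'}$ are affinely homeomorphic, and hence
so are $\Phi(t)$ and $\Phi(t')$.

Conversely, let $\beta:\Phi(t)\to\Phi(t')$ be an affine
homeomorphism. It preserves the first derived set
$\Omega_1\times\{-1,1\}$. By (a) and (c), each element of $\Omega_1$
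is an atom of a point of $\acc(K_t)$ whose atoms have distinct
masses. By Lemma \ref{double}, two elements of
$\Omega_1\times\{-1,1\}$ therefore receive equal mass from every
point of $\acc(\Phi(t))$ if and only if their first coordinates are
equal. The same holds for $t'$. So $\beta$ induces a permutation
$\alpha$ of $\Omega_1$ with $\beta\circ j=j\circ\alpha$ on $F_t$.
Then $\alpha$ satisfies the assumptions of Claim \ref{recognition}.
\end{proof}

Theorem \ref{normal} and Proposition \ref{coding} together prove
Theorem \ref{main}, and with it Theorem \ref{main0}.

\begin{proof}[Proof of Corollary \ref{preduals}]
Let $K$ and $K_1$ be simplices with countable extreme boundaries,
and let $T:A(K_1)\to A(K)$ be a surjective linear isometry. Its
adjoint is an isometry of $\ell_1$ spaces, so
$Tf=\varepsilon\cdot(f\circ\alpha)$ for a bijection $\alpha$ of the
boundaries and a function $\varepsilon$ with values $\pm1$.

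We check that multiplication by $\varepsilon$ preserves $A(K)$, and
may assume that $\varepsilon$ is not constant. Since
$\varepsilon=T1\in A(K)$, the faces $K_\pm=\{\varepsilon=\pm1\}$ are
closed. Taking convex combinations gives a quotient map
$[0,1]\times K_+\times K_-\to K$, and for $g\in A(K)$ the pullback
of $\varepsilon g$ under this map is continuous. So
$\varepsilon g\in A(K)$. It follows that $\alpha$ gives an affine
homeomorphism.

Thus $t\mapsto A(\Phi(t))$ is a Borel reduction of $E(L,\Gamma)$ to
the isometry of preduals of $\ell_1$. Take the system of Theorem
\ref{normal}. By the Mazurkiewicz--Sierpi\'nski theorem, the
one-point compactification of $L\sqcup\N$ is homeomorphic to
$\omega^\omega+1$. So $C_0(L)\oplus c_0$ is isomorphic to
$C(\omega^\omega+1)$.
\end{proof}

\section{Simplices of height two}\label{sec:two}

We exhibit a Borel orbit equivalence relation which does not reduce
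to the simplices of height at most two. Let $X$ be the Polish space
of sequences $x=((u_i,a_i))_{i\in\N}$ in $\R^2$ in which the $u_i$
are distinct. We call $u_i$ a \textit{name} and $a_i$ its
\textit{value}. The group $J=\ell_1\rtimes S_\infty$ acts
continuously on $X$ by translating the values and permuting the
terms. Let $E$ be its orbit equivalence relation. So two sequences
are equivalent if they have the same names and the differences
between the values of equal names are absolutely summable. There is
a dense orbit, so every invariant set with the Baire property is
meager or comeager.

We view an element $h$ of the Polish group $c_0\rtimes S_\infty$ as
a permutation $d\mapsto hd$ of $\N$ together with a function
$b_h\in c_0$, where
$$b_{hh'}(d)=b_h(h'd)+b_{h'}(d).$$
The sets
$$V(F,\eta)=\{h:hd=d\text{ for all }d\in F,\ \|b_h\|_\infty<\eta\},$$
for finite $F$ and $\eta>0$, form a basis of symmetric neighborhoods
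of the identity.

\begin{proposition}\label{obstruction}
Let $H$ be a closed subgroup of $c_0\rtimes S_\infty$ acting
continuously on a Polish space. There is no Baire measurable
reduction of the restriction of $E$ to an invariant comeager set to
the orbit equivalence relation of $H$.
\end{proposition}

Suppose that $f$ is such a reduction. Call $h\in H$ a \textit{lift
from $y$ to $y'$} if $hf(y)=f(y')$. Let $\Lambda\leq J$ be the
countable group generated by the finitely supported permutations and
the finitely supported rational translations. Let
$\Lambda(n,\varepsilon)$ consist of the elements of $\Lambda$ which
do not affect the first $n$ terms and whose translation part has
$\ell_1$-norm less than $\varepsilon$. Part (iii) of the next claim
is a form of Hjorth's orbit continuity lemma.

\begin{claim}\label{generic}
There is a $\Lambda$-invariant dense $G_\delta$ set $X_0\subseteq X$
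on which $f$ is defined and continuous, and such that:
\begin{itemize}
\item[(i)] the terms of each $x\in X_0$ are dense in $\R^2$;
\item[(ii)] for $\lambda\in\Lambda$ and open $\mathcal O\subseteq H$,
the set $\{y\in X_0:f(\lambda y)\in\mathcal Of(y)\}$ is open in
$X_0$;
\item[(iii)] for each $x\in X_0$ and each neighborhood $V$ of the
identity in $H$ there are $n$ and $\varepsilon>0$ such that
$f(\lambda y)\in Vf(y)$ whenever $\lambda\in\Lambda(n,\varepsilon)$
and $y\in X_0$ has the same first $n$ terms as $x$.
\end{itemize}
\end{claim}
\begin{proof}
Continuity and (i) hold on a dense $G_\delta$ set. There the sets in
(ii) are analytic, so they become relatively open after we remove a
meager set, and it is enough to treat countably many $\mathcal O$.

For (iii), fix a basic $V$, an open neighborhood $V_1$ of the
identity with $V_1V_1^{-1}\subseteq V$, and a dense sequence $(h_k)$
in $H$. The sets
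$$B_k=\{(x,g):f(gx)\in V_1h_kf(x)\}$$
have the Baire property and cover a comeager subset of $X\times J$.
So every nonempty open subset of $X\times J$ contains a nonempty
open box $O\times U$ in which some $B_k$ is comeager. Choose a
nonempty open $U_1$, and $n$ and $\varepsilon$, with
$\Lambda(n,\varepsilon)U_1\subseteq U$. For
$\lambda\in\Lambda(n,\varepsilon)$ and comeager many
$(x,g)\in O\times U_1$, both $(x,g)$ and $(x,\lambda g)$ lie in
$B_k$, and so $f(\lambda gx)\in Vf(gx)$. The action map is
continuous and open. Hence $f(\lambda y)\in Vf(y)$ for comeager many
$y$ in the open set $U_1O$. Countably many such sets $U_1O$ have
dense union. Remove the complement of this union and all the
exceptional meager sets, for each $V$, and then pass to a
$\Lambda$-invariant dense $G_\delta$ subset.
\end{proof}

The main point is that a change of size $1$ in the values can be
made with an arbitrarily small lift.

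\begin{claim}\label{cheap}
Let $x\in X_0$, $n_0\in\N$, let $F$ be finite and $\eta>0$. There is
$x'\in\Lambda x$, with the same first $n_0$ terms as $x$, such that
the absolute differences between the values of equal names in $x$
and $x'$ add up to $1$, and some lift from $x$ to $x'$ lies in
$V(F,6\eta)$.
\end{claim}
\begin{proof}
Apply (iii) to $V(F,\eta)$, and fix an integer $m\geq2$ with $1/m$
smaller than the resulting $\varepsilon$. Put $\theta=\eta/m$ and
apply (iii) to $V(F,\theta)$. Let $n\geq n_0$ be large enough for
both applications. Let $Z\subseteq X_0$ be the space of points of
$\Lambda x$ with the same first $n$ terms as $x$, and let $\Sigma$
be the group of finitely supported permutations that fix the first
$n$ positions. For $y\in Z$ and $\sigma\in\Sigma$ there is a lift
from $y$ to $\sigma y$ in $V(F,\theta)$. By (i), $\Sigma x$ is dense
in $Z$.

Fix a position $q$ after the first $n$, and let $s\in\Lambda$ add
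$1/m$ to the value at $q$. Choose a lift $h\in V(F,\eta)$ from $x$
to $sx$. The sets
$$S_0=\{d:|b_h(d)|\geq\theta\},\qquad S_1=hS_0$$
are finite. Let $\mathcal O$ be the open set of $h'\in H$ which
agree with $h$ on $F\cup S_0$ and satisfy
$\|b_{h'}-b_h\|_\infty<\theta$. The sets
$$Q_0=\{y\in Z:f(sy)\in\mathcal Of(y)\},\qquad Q_1=sQ_0$$
are nonempty, and they are open in $Z$ by (ii). We will apply $s$
and $s^{-1}$ alternately, $m$ times in all, and bring a new name to
position $q$ between consecutive steps. The permutations for this
come from the following statement, in which $r=m(|S_0|+1)+1$.

\begin{itemize}
\item[$(*)$] For $i\in\{0,1\}$ and every nonempty open
$O\subseteq Q_i$ there are a nonempty open $O^*\subseteq Q_i$, a set
$R\subseteq S_i$, pairwise disjoint sets $D_1,\ldots,D_r$, and
$\sigma_1,\ldots,\sigma_r\in\Sigma$ with distinct $\sigma_j^{-1}(q)$,
such that the following holds. For all $z\in O^*$ and $j\leq r$ we
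have $\sigma_jz\in O$, and some lift $u\in V(F,2\theta)$ from $z$ to
$\sigma_jz$ fixes $R$ pointwise and satisfies
$u^{-1}S_i=R\cup D_j$.
\end{itemize}

To prove $(*)$, take $y\in O$. By (i), there are distinct
transpositions $\tau_0,\tau_1,\ldots\in\Sigma$, each exchanging $q$
with another position, such that $\tau_jy\in O$. Choose lifts
$v_j\in V(F,\theta)$ from $y$ to $\tau_jy$. Pass to a subsequence so
that for each $d\in S_i$ the sequence $(v_j^{-1}d)_j$ is constant or
injective, and let $R$ be the set of $d$ for which it is constant.
After thinning out once more, the sets $v_j^{-1}(S_i\setminus R)$
are pairwise disjoint. Put
$$\sigma_j=\tau_j\tau_0^{-1},\qquad
D_j=v_0v_j^{-1}(S_i\setminus R).$$
The conclusion of $(*)$ holds at $z=\tau_0y$, with $u=v_jv_0^{-1}$.
The conditions on $u$ are open, so by (ii) it holds on a
neighborhood of this point. This proves $(*)$.

For odd $l$ put $i(l)=0$ and $s_l=s$, and for even $l$ put $i(l)=1$
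and $s_l=s^{-1}$. Define nonempty open sets $O_l\subseteq Q_{i(l)}$
backwards, by $O_m=Q_{i(m)}$ and $O_l=s_l^{-1}O_{l+1}^*$.

Now go forwards. Choose $y_1\in O_1\cap\Sigma x$ and a lift
$u_0\in V(F,\theta)$ from $x$ to $y_1$. Given $y_l\in O_l$, choose a
lift $h_l$ from $y_l$ to $s_ly_l$, in $\mathcal O$ if $l$ is odd and
in $\mathcal O^{-1}$ if $l$ is even. For $d\in\N$ put
$$d_l=u_{l-1}h_{l-1}\cdots u_1h_1u_0\,d.$$
Say that $d$ is \textit{active at $l$} if $d_l\in S_{i(l)}$, or
equivalently if $h_ld_l\in S_{i(l+1)}$. Exactly $|S_0|$ points are
active at each step.

If $l<m$, then $s_ly_l\in O^*_{l+1}$, and we choose one of the $r$
permutations given by $(*)$. We require that $D_j$ contains no point
$h_ld_l$ with $d$ active at one of the steps $1,\ldots,l$. This
excludes at most $m|S_0|$ indices $j$. We also require that the name
which $\sigma_j$ brings to position $q$ has not been used at these
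steps, which excludes at most $m$ more. For a remaining $j$, put
$y_{l+1}=\sigma_js_ly_l$ and let $u_l$ be the lift given by $(*)$.

Let $x'=s_my_m$. The values of $m$ distinct names have been changed
by $1/m$ each. The product $g=h_mu_{m-1}\cdots h_1u_0$ is a lift
from $x$ to $x'$ and fixes $F$ pointwise. Since each $u_l$ lies in
$V(F,2\theta)$, for every $d$ we have
$$|b_g(d)|\leq2m\theta+\Big|\sum_{l=1}^mb_{h_l}(d_l)\Big|.$$

Suppose that $d$ is active at $l+1$ and at some earlier step. Then
$h_ld_l\in R\cup D_j$, and the choice of $j$ gives $h_ld_l\in R$. So
$d$ is active at $l$, and $d_{l+1}=h_ld_l$. It follows that the
steps at which $d$ is active form an interval, along which $d_l$
alternates between a point $e\in S_0$ and the point $he$. On this
interval the terms $b_{h_l}(d_l)$ are, up to an error of $\theta$,
alternately $b_h(e)$ and $-b_h(e)$. Outside it they have absolute
value less than $2\theta$. The sum is thus at most $\eta+2m\theta$
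in absolute value, and $|b_g(d)|\leq5\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{obstruction}]
Write $X_0=\bigcap_kU_k$ with $U_k$ open in $(\R^2)^\N$, and fix a
complete metric on $H$. Start with any $x_0\in X_0$ and $g_0=1$.
Suppose that $x_k\in\Lambda x_0$ and a lift $g_k$ from $x_0$ to
$x_k$ are given. Choose $n_k$, larger than the previous ones, so
that $x_k$ and $x_0$ agree after the first $n_k$ terms and every
sequence with the same first $n_k$ terms as $x_k$ lies in $U_k$.
Apply Claim \ref{cheap} to $x_k$ and $n_k$ to get $x_{k+1}$, with a
lift $g$ so small that $g_{k+1}=gg_k$ is within $2^{-k}$ of $g_k$.

Then $x_k$ converges to some $x_\infty\in X_0$ and $g_k$ converges
to some $g_\infty\in H$. By continuity,
$f(x_\infty)=g_\infty f(x_0)$. On the other hand, each stage changes
the values by a total of $1$, and different stages change the values
of different names. So $x_\infty$ is not $E$-equivalent to $x_0$, a
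contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
For the lower bounds, apply Proposition \ref{coding} to discrete
systems. Let $S_\infty$ act on $[\N]^2\times\N$ through the first
factor. Sending a graph with edge set $A$ to the characteristic
function of $A\times\N$ reduces graph isomorphism to this system.
For $L=\N$ and trivial $\Gamma$ we get equality modulo $c_0$ on
$[0,1]^\N$, which is not classifiable by countable structures, by
Hjorth's turbulence theorem \cite{hjorth}.

It remains to show that $E$ does not reduce to the simplices of
height at most two. Let $K$ be such a simplex, with extreme boundary
$\Omega$. Put $B=\Omega'$ if this set is finite and $B=\Omega''$
otherwise. Put $D=\Omega'\setminus B$ and
$Y=\Omega\setminus\Omega'$. We call $(|B|,|D|,|Y|)$ the
\textit{type} of $K$. There are countably many types, and if
$\Omega$ is finite, then the type determines $K$. If $\Omega$ is
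infinite, then two applications of Lemma \ref{structure} give a
presentation
$$K=F\cup_\varphi Y,\qquad F=\Prob(B)\cup_tD.$$
Let $C\subseteq F$ be the set of cluster points of $\varphi$, which
is empty if $Y$ is finite.

Fix a type, and standard sets $B$, $D$, $Y$ of the given sizes. Two
simplices presented in this way are affinely homeomorphic if and
only if some element of $\Sym(D)\times\Sym(B)$ carries $t$ to $t'$
modulo $c_0(D\times B)$ and carries $C$ to $C'$. The condition is
necessary because the derived sets are invariant, and it is
sufficient by Lemma \ref{match}. The set $C$ is norm closed in
$\ell_1(B\sqcup D)$. So it is determined by the set $c\in2^I$ of
balls that it meets, where $I$ is the countable set of closed balls
with rational radii and finitely supported rational centers. Hence
the orbit of $(t,c)\in\R^{D\times B}\times2^I$ under the continuous
action of
$$H=c_0(D\times B)\rtimes(\Sym(D)\times\Sym(B))$$
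is a complete invariant. The group $H$ is a closed subgroup of
$c_0\rtimes S_\infty$, through its action on
$(D\times B)\sqcup B\sqcup\N$.

The map $(t,\varphi)\mapsto c$ is Borel. Indeed, $F$ embeds into the
fixed compact space $[0,1]^D\times\Prob(B)$ by
$\mu\mapsto(\mu|_D,\ \mu|_B+\sum_d\mu(d)t(d))$, and closed balls
meet $F$ in compact sets. So the set of $(t,\varphi)$ for which $C$
meets a given ball is the projection of a Borel set with compact
sections, and is Borel \cite[18.18]{kechris}.

Now suppose that $x\mapsto K_x$ is a Borel reduction of $E$ with
values in the simplices of height at most two. For each type of an
infinite-dimensional simplex, the set of $(x,t,\varphi)$ such that
$(t,\varphi)$ is a presentation of a copy of $K_x$, with the derived
sets specified above, is analytic. Its definition only asks for an
affine homeomorphism and for countably many sequences witnessing
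membership in the derived sets. So the invariant set of $x$ for
which $K_x$ has a given type has the Baire property, and one of
these sets is comeager. Its type is infinite-dimensional, since the
$E$-classes are meager. By the Jankov--von Neumann theorem
\cite[18.1]{kechris}, we can choose presentations on this set in a
Baire measurable way. The resulting map $x\mapsto(t,c)$ contradicts
Proposition \ref{obstruction}.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:questions}

Theorems \ref{main} and \ref{two} show that completeness sets in
above height two and no later than at height $\omega$. In Lemma
\ref{tree}, a space of Cantor--Bendixson rank about $m$ is what
allows $m$ small changes to add up, and our proof needs all values
of $m$. Claim \ref{cheap} shows that at height two such changes can
be kept from adding up. Its proof uses that each lift is significant
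only on a finite set, and we have not been able to extend it to
greater heights.

\begin{question}
Is affine homeomorphism complete on the simplices with countable
extreme boundary and finite height? If not, does the complexity
increase strictly with the height?
\end{question}

There is a parallel question about Corollary \ref{preduals}.

\begin{question}
Is linear isometry complete on the preduals of $\ell_1$ which are
isomorphic to $c_0$?
\end{question}

\end{document}
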